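\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[top=22mm,bottom=23mm,left=22mm,right=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\title{\vspace{-0.9cm}The harmonic sum of cycle lengths in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s(G)$ be the sum of the reciprocals of the distinct cycle lengths of a graph $G$. Erd\H{o}s and Hajnal asked for the behaviour of $f(\alpha)$, the infimum of $s(G)$ over graphs with at least $\alpha$ times as many edges as vertices. This function is now known exactly for large $\alpha$. As $\alpha$ approaches $1$, however, even its order of magnitude has been open, with the best lower bound, $f(1+\eps)=\Omega(\eps/\log(1/\eps))$, due to Gy\'arf\'as, Pr\"omel, Szemer\'edi and Voigt in 1985.

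We show that $f(1+\eps)=\Theta(\eps)$, so that $f(\alpha)=\Theta(\log\alpha)$ uniformly over all $\alpha>1$. More precisely, every graph $G$ with $n$ vertices and $m\geq 1$ edges satisfies $s(G)\geq (m-n+1)/(17m)$. We also find the correct dependence on the girth: for $0<\eps\leq 1$, the infimum of $s(G)$ over graphs with girth at least $g$ and at least $1+\eps$ times as many edges as vertices is $\Theta(\eps+\eps^2g)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G$, let $\cC(G)$ be the set of lengths of the cycles in $G$, and let
\[
s(G):=\sum_{\ell\in\cC(G)}\frac1\ell .
\]
A graph with more edges than vertices must contain cycles, but these may all be long, or may all have the same length. The sum $s(G)$, introduced by Erd\H{o}s and Hajnal~\cite{EH66}, weighs these two possibilities against each other. It is small only if, for every $x$, the graph has few cycle lengths below $x$ in comparison with $x$. To study how it depends on the density of $G$, Erd\H{o}s and Hajnal considered the function
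\[
f(\alpha):=\inf\{s(G): e(G)\geq \alpha |G|\}
\]
(see~\cite{E75,GPSV85}). Their question, which appears in Chung's collection of problems of Erd\H{o}s~\cite{Chung}, is the following.

\begin{problem}[Erd\H{o}s and Hajnal]\label{prob:EH}
Determine or estimate $f(\alpha)$.
\end{problem}

Long cycles show that $f(1)=0$, so the problem has two natural ends, $\alpha\to\infty$ and $\alpha\to1$. The first is by now very well understood. In 1984, Gy\'arf\'as, Koml\'os and Szemer\'edi~\cite{GKS84} showed that $f(\alpha)=\Theta(\log\alpha)$ for large $\alpha$. Liu and Montgomery~\cite{LM23} proved the conjectured asymptotic $f(\alpha)=(\frac12+o(1))\log\alpha$. Very recently, Milojevi\'c, Montgomery, Pokrovskiy and Sudakov~\cite{MMPS} showed that complete bipartite graphs are extremal once the density is large, which gives the exact value of $f(\alpha)$ for every sufficiently large $\alpha$.

Much less is known at the other end. Here it is not even obvious that $f(\alpha)>0$, since a graph with $(1+\eps)n$ edges can have arbitrarily large girth while nearly all of its vertices have degree two. Positivity was established in 1985 by Gy\'arf\'as, Pr\"omel, Szemer\'edi and Voigt~\cite{GPSV85}, who proved that
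\begin{equation}\label{eq:GPSV}
f\Big(1+\frac1k\Big)\geq\frac{1}{300k\log k}
\end{equation}
for all sufficiently large $k$. For an upper bound, join two vertices by many internally disjoint paths of length $k\geq 2$. Every cycle in the resulting \emph{theta graph} has length $2k$, and its ratio of edges to vertices approaches $k/(k-1)$. Thus, $f(1+1/k)\leq 1/(2k)$. To our knowledge, the logarithmic gap between these bounds has not been narrowed since. The recent results on long intervals of cycle lengths require a large average degree~\cite{LM23,LYZ}, or large girth and minimum degree essentially three~\cite{Ma}, and so do not apply in this range.

In this paper we close the gap, by proving an inequality which is valid for all graphs. Let $r(G)$ be the \emph{cyclomatic number} of $G$, that is, the least number of edges whose deletion leaves a forest. If $G$ has $c$ components, then $r(G)=e(G)-|G|+c$.

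\begin{theorem}\label{thm:main}
Every graph $G$ with at least one edge satisfies
\[
\sum_{\ell\in\cC(G)}\frac1\ell\;\geq\;\frac{r(G)}{17\,e(G)}.
\]
\end{theorem}

The theta graphs show that $17$ cannot be replaced by any constant smaller than $2$. Theorem~\ref{thm:main} therefore determines the order of magnitude of $f$ near $1$, and shows moreover that $f$ has a positive right derivative there.

\begin{corollary}\label{cor:main}
For every $0<\eps<1$, we have
\[
\frac{\eps}{17(1+\eps)}\leq f(1+\eps)\leq\frac{\eps}{2}.
\]
Moreover, there is a constant $\gamma\in[\frac1{17},\frac12]$ such that $f(1+\eps)=(\gamma+o(1))\eps$ as $\eps\to0$.
\end{corollary}

We do not determine $\gamma$. It seems likely that the theta graphs are optimal, so that $\gamma=\frac12$.

The theta graph with $(1+\eps)n$ edges has girth about $2/\eps$, and it is natural to ask what happens when the girth is larger than this. For each integer $g\geq3$, let $f(\alpha,g)$ be the infimum of $s(G)$ over graphs $G$ with $e(G)\geq\alpha|G|$ and girth at least $g$. This refinement of Problem~\ref{prob:EH} was already considered in the announcement of~\eqref{eq:GPSV} by Voigt~\cite{Voigt82}. One might expect that excluding short cycles makes $s(G)$ smaller, but our second theorem shows that the lower bound grows linearly with the girth.

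\begin{theorem}\label{thm:girth}
Let $\alpha>1$, and let $G$ be a graph with girth at least $g$ and $e(G)\geq\alpha|G|$. Then,
\[
\sum_{\ell\in\cC(G)}\frac1\ell\;\geq\;10^{-9}\,g\cdot\min\{\log\alpha,\log^2\alpha\}.
\]
\end{theorem}

We have not tried to optimise the constant here. Together, the two theorems give the order of magnitude of $f(\alpha,g)$ for every choice of the parameters.

\begin{corollary}\label{cor:girth}
For every $\alpha=1+\eps>1$ and every integer $g\geq3$, we have
\[
f(\alpha,g)=\begin{cases}\Theta(\eps+\eps^2g)&\text{if }\alpha\leq2,\\ \Theta(g\log\alpha)&\text{if }\alpha\geq2,\end{cases}
\]
where the implied constants are absolute. In particular, $f(\alpha)=\Theta(\log\alpha)$ uniformly over all $\alpha>1$.
\end{corollary}

For large $\alpha$, the lower bound in Corollary~\ref{cor:girth} is not new. It is the theorem of~\cite{GKS84} when $g$ is bounded, and in general it follows from the interval theorem of Liu, Yu and Zeng~\cite[Theorem~1.2]{LYZ}. Our contribution is the range of small $\alpha$, though the proof treats all $\alpha$ together. For example, Theorem~\ref{thm:girth} gives $s(G)=\Omega(g)$ for every graph with minimum degree three and girth $g$, where the interval of even cycle lengths found by Ma~\cite{Ma} contributes $\Omega(\log g)$.

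The proofs are elementary and self-contained. Instead of searching for a single subgraph which supplies many cycle lengths, we take the graph apart one distance scale at a time, and pay for the edges deleted at each scale with the cycle lengths up to that scale. Several of the ingredients have earlier sources. Closing paths into cycles through two branches of a breadth-first search tree goes back to Bondy and Simonovits~\cite{BS74} and Verstra\"ete~\cite{V00}, and our use of it is closest to that of Sudakov and Verstra\"ete~\cite[Section~2]{SV08}. Repeatedly cutting a graph along evenly spaced breadth-first search layers is a technique of Klein, Plotkin and Rao~\cite{KPR93}. Partitions at several scales are also used by Liu, Yu and Zeng~\cite{LYZ} to study cycle lengths when the average degree is large. Finally, for Theorem~\ref{thm:girth} we use balls with exponentially distributed radii, following Linial and Saks~\cite{LS93} and Bartal~\cite{Bartal96}, and we remove them in a top-down order, as Filtser et al.~\cite{Filtser24} do for graphs of bounded treewidth.

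\medskip\noindent
\textbf{Notation.} All graphs are finite and simple, and have at least one vertex. We use $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $\dist_G$ for distance in $G$. The length of a path is its number of edges. The \emph{$t$-stretch} of $G$ is obtained by replacing the edges of $G$ with internally disjoint paths of length $t$. Stretching multiplies $e(G)$ and every cycle length by $t$, divides $s(G)$ by $t$, and does not change $r(G)$. Logarithms are natural.

\medskip\noindent
\textbf{Paper organisation.} Section~\ref{sec:outline} contains a sketch of the argument, the definition of the subgraphs we call \emph{slabs}, and some simple preliminary results. In Section~\ref{sec:slabs}, we show that long paths in slabs produce many cycle lengths. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:girth} in Section~\ref{sec:girth}. The constructions needed for Corollaries~\ref{cor:main} and~\ref{cor:girth} are given in Section~\ref{sec:constructions}.

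\section{Proof outline and preliminaries}\label{sec:outline}

\subsection{Sketch of the proof}

Theorem~\ref{thm:main} says that $G$ can be turned into a forest by deleting an $O(s(G))$ proportion of its edges. We delete these edges in rounds. Before a round, each component of the remaining graph lies in a ball of radius $\rho$ in $G$, and afterwards each component lies in a ball of radius $\rho/3$. Once the radius is less than half the girth, no cycle is left.

To carry out a round, we run a breadth-first search from the centre of each ball, and delete the edges between two consecutive layers once in every $h+1$ layers. This costs a proportion $1/(h+1)$ of the edges, and each new component lies in a \emph{slab}, a connected piece of at most $h+1$ consecutive layers. Arguments for large average degree usually take $h=1$. We cannot afford this, as we must keep all but an $O(\eps)$ proportion of the edges.

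A long path in a slab has to turn upwards, away from the root, at least once in every $2h$ steps. If the path is chosen compatibly with the search tree, then the tree can be used to join these turning points without meeting the path again, and $k$ turning points give about $k/2$ different cycle lengths. Therefore, if $G$ has $N$ cycle lengths up to about $3\rho$, each slab has radius $O(hN)$. We can then take $h$ of order $\rho/N$, so that the round costs a proportion $O(N/\rho)$ of the edges. A given length $\ell$ is counted only in rounds with $\rho=\Omega(\ell)$, and so contributes $O(1/\ell)$ to the total cost. Summing over $\ell$ gives the theorem.

For Theorem~\ref{thm:girth}, we take $h$ of order $\sqrt{\rho/s(G)}$. The paths in a slab can now be exponentially long, but the slab can still be broken into pieces of small radius at a cost which is only logarithmic in their length. When $s(G)\leq\rho$, a round then costs $O(\sqrt{s(G)/\rho})$, and the total is dominated by the last round, in which $\rho$ is comparable to the girth.

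\subsection{Definition of local subgraphs and slabs}

Except in the proofs of the theorems and corollaries stated in Section~\ref{sec:intro}, we use the following setting. The graph $G$ is connected and bipartite, and contains a cycle. We write $g$ for its girth and $s$ for $s(G)$, noting that $s\geq1/g$, and we let
\[
\nu(x):=|\cC(G)\cap[1,x]|.
\]
For each $v\in V(G)$, we fix a breadth-first search tree of $G$ rooted at $v$. Once a root $v$ has been chosen, the \emph{height} of a vertex $x$ is $d(x):=\dist_G(v,x)$, and ancestors are taken with respect to this tree. As $G$ is bipartite, the heights of adjacent vertices differ by exactly one.

\begin{definition}
Let $\rho>0$. A spanning subgraph $H\subseteq G$ is \emph{$\rho$-local} if, for each component $X$ of $H$, there is a vertex $v\in V(G)$ such that $\dist_G(v,x)\leq\rho$ for every $x\in V(X)$.
\end{definition}

We emphasise that distances here are measured in $G$, and that $v$ need not belong to $X$.

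\begin{definition}
Let $\rho>0$ and let $h\geq0$ be an integer. An \emph{$(h,\rho)$-slab} with root $v\in V(G)$ is a component of the subgraph of $G$ induced by $\{x:a\leq\dist_G(v,x)\leq b\}$, for some integers $0\leq a\leq b\leq\rho$ with $b-a\leq h$.
\end{definition}

\begin{lemma}\label{lem:forest}
If $H\subseteq G$ is $\rho$-local and $\rho<g/2$, then $H$ is a forest.
\end{lemma}
\begin{proof}
Suppose that $H$ contains a cycle, and choose a root so that every vertex of this cycle has height at most $\rho$. Some edge $xy$ of the cycle is not in the search tree. With the tree, it forms a cycle of length at most $d(x)+d(y)+1=2\max\{d(x),d(y)\}<g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $H\subseteq G$ be $\rho$-local and let $h\geq0$ be an integer. Then, $H$ has a spanning subgraph $H'$ with $e(H')\geq\frac{h}{h+1}e(H)$ such that each component of $H'$ is contained in an $(h,\rho)$-slab.
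\end{lemma}
\begin{proof}
For each component $X$ of $H$, choose a root so that every vertex of $X$ has height at most $\rho$. Sort the edges of $X$ into $h+1$ classes according to the height of their lower endpoint modulo $h+1$, and delete a smallest class. A path between two vertices whose heights differ by more than $h$ uses an edge from every class. Thus, the heights in each remaining component lie in an interval $[a,b]$ with $b-a\leq h$ and $b\leq\rho$, as required.
\end{proof}

\subsection{Differences between two colour classes}

We will count cycle lengths with the following simple bound.

\begin{lemma}\label{lem:differences}
Let $\xi_1<\dots<\xi_k$ and $\eta_1<\dots<\eta_k$ be real numbers. Colour $\{1,\dots,k\}$ red and blue, using both colours. Then, the set
\[
D=\{\xi_j-\eta_i: i<j,\text{ and $i$ and $j$ have different colours}\}
\]
has at least $(k-1)/2$ elements.
\end{lemma}
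\begin{proof}
Suppose that $I$ and $J$ are non-empty monochromatic sets of opposite colours with $\max I<\min J$. We can move from the pair $(i,j)=(\max I,\min J)$ to $(\min I,\max J)$ by repeatedly replacing $i$ with the previous element of $I$, or $j$ with the next element of $J$. Each step increases $\xi_j-\eta_i$, so
\begin{equation}\label{eq:IJ}
|D|\geq|I|+|J|-1.
\end{equation}

By symmetry between the colours, we can assume there is some $q$ such that $q$ is red and $q+1$ is blue. Let $R^-$ and $B^-$ be the sets of red and blue indices which are at most $q$, and let $R^+$ and $B^+$ be the sets of red and blue indices which are larger than $q$. By~\eqref{eq:IJ}, we have $|D|\geq|R^-|+|B^+|-1$. We also have $|D|\geq|B^-|+|R^+|$. Indeed, if $B^-\neq\emptyset$, then apply~\eqref{eq:IJ} with $I=B^-$ and $J=R^+\cup\{q\}$. If $B^-=\emptyset$ and $R^+\neq\emptyset$, then apply it with $I=\{q+1\}$ and $J=R^+$. If both sets are empty, there is nothing to prove. Adding the two bounds gives $2|D|\geq k-1$.
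\end{proof}

\section{Paths in slabs}\label{sec:slabs}

In this section, we show that suitable paths in a slab cannot be long unless $G$ has many cycle lengths. The paths we use are the following.

\begin{definition}
Let $\Gamma$ be a path in a slab. A vertex $y\in V(\Gamma)$, possibly an endpoint, is a \emph{valley} of $\Gamma$ if no neighbour of $y$ along $\Gamma$ has smaller height than $y$. The path $\Gamma$ is \emph{clean} if it contains no proper ancestor of any of its valleys.
\end{definition}

\begin{lemma}\label{lem:slabs}
Let $P$ be an $(h,\rho)$-slab, and let $T$ be the search tree at its root. Then, the following hold.
\begin{enumerate}[label=\textbf{\textup{\alph*)}}]
\item\label{slab:clean} If $S$ is a spanning tree of $P$ which contains $E(T)\cap E(P)$, then every path in $S$ is clean. If $h=1$, then every path in $P$ is clean.
\item\label{slab:count} If $t\geq1$ is an integer and $P$ contains a clean path of length greater than $2h(2t-1)$, then
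\[
\nu\big(2\rho+4h(t-1)\big)\geq t.
\]
\item\label{slab:length} If $1\leq h\leq\rho$, then every clean path in $P$ has length at most $2\rho\exp(4hs)$.
\end{enumerate}
\end{lemma}

A tree $S$ as in~\ref{slab:clean} always exists, since $P$ is connected and $E(T)\cap E(P)$ contains no cycle. We prove the three parts in turn.

\subsection{Finding clean paths: Proof of Lemma~\ref{lem:slabs}\,\ref{slab:clean}}

\begin{proof}
Let $\Gamma$ be a path in $S$, and suppose that it contains a proper ancestor $y'$ of a valley $y$. Every vertex of the $y,y'$-path in $T$ has height between $d(y')$ and $d(y)$. By the definition of a slab, this path lies in $P$, and hence in $S$. As $S$ is a tree, it is a subpath of $\Gamma$. The parent of $y$ is then a neighbour of $y$ along $\Gamma$, contradicting that $y$ is a valley.

Now let $h=1$, and let $\Gamma$ be any path in $P$. If $\Gamma$ is a single vertex, then it is clean. Otherwise, its vertices alternate between two heights $a$ and $a+1$. Its valleys have height $a$, so their proper ancestors do not lie on $\Gamma$.
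\end{proof}

\subsection{Cycles through pairs of valleys: Proof of Lemma~\ref{lem:slabs}\,\ref{slab:count}}

\begin{proof}
Let $\Gamma$ be a clean path in $P$ of length greater than $2h(2t-1)$, and let $y_1,\dots,y_k$ be its valleys in order. The path descends until it reaches $y_1$, climbs and then descends between each two consecutive valleys, and climbs after $y_k$. Each of these $2k$ monotone sections has length at most $h$. Hence, $\Gamma$ has length at most $2hk$, and so $k\geq2t$. We use only $y_1,\dots,y_{2t}$.

Let $p_i$ be the length of the part of $\Gamma$ before $y_i$, and set $\xi_i=p_i+d(y_i)$ and $\eta_i=p_i-d(y_i)$. Suppose that, from $y_i$ to $y_{i+1}$, the path climbs for $u_i$ steps and then descends for $u_i'$ steps. Then, $1\leq u_i,u_i'\leq h$ and
\[
\xi_{i+1}-\xi_i=2u_i,\qquad \eta_{i+1}-\eta_i=2u_i',\qquad \xi_{i+1}-\eta_i=2(d(y_i)+u_i)\leq2\rho.
\]
In particular, both sequences are strictly increasing and, whenever $1\leq i<j\leq2t$,
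\begin{equation}\label{eq:upper}
\xi_j-\eta_i\leq2\rho+2h(j-i-1)\leq2\rho+4h(t-1).
\end{equation}

Let $z$ be the common ancestor of $y_1,\dots,y_{2t}$ with the greatest height. As $\Gamma$ is clean, no valley is a proper ancestor of another, so $z$ is not one of these vertices. They therefore lie in the subtrees of at least two different children of $z$. Choose one of these subtrees, and colour $i\in\{1,\dots,2t\}$ red if $y_i$ lies in it, and blue otherwise.

If $i<j$ have different colours, then the $y_i,y_j$-path in $T$ passes through $z$. Its internal vertices are proper ancestors of $y_i$ or $y_j$, and so are not on $\Gamma$. Together with the $y_i,y_j$-subpath of $\Gamma$, it forms a cycle of length
\[
(p_j-p_i)+d(y_i)+d(y_j)-2d(z)=\xi_j-\eta_i-2d(z).
\]
By Lemma~\ref{lem:differences}, these cycles have at least $\lceil(2t-1)/2\rceil=t$ different lengths. By~\eqref{eq:upper}, each length is at most $2\rho+4h(t-1)$.
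\end{proof}

\subsection{The length of a clean path: Proof of Lemma~\ref{lem:slabs}\,\ref{slab:length}}

\begin{proof}
Suppose that $P$ contains a clean path of length $\Lambda$. Let $t\geq0$ be the largest integer with $\Lambda>2h(2t-1)$, so that $\Lambda\leq4ht+2h$. By~\ref{slab:count}, for each $1\leq i\leq t$, the $i$th smallest element of $\cC(G)$ is at most $2\rho+4h(i-1)$. Thus,
\[
s\geq\sum_{i=0}^{t-1}\frac1{2\rho+4hi}\geq\int_0^t\frac{\mathrm{d}x}{2\rho+4hx}=\frac1{4h}\log\Big(\frac{2\rho+4ht}{2\rho}\Big).
\]
As $h\leq\rho$, we get $\Lambda\leq2\rho+4ht\leq2\rho\exp(4hs)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The following lemma carries out one round of the deletion process.

\begin{lemma}\label{lem:round}
Let $\rho>0$ and let $H\subseteq G$ be $\rho$-local. Then, a $(\rho/3)$-local subgraph can be obtained from $H$ by deleting at most $\varphi(\rho)e(H)$ edges, where
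\[
\varphi(\rho):=\frac{3\big(2\nu(8\rho/3)+1\big)}{\rho}.
\]
\end{lemma}
\begin{proof}
Let $N=\nu(8\rho/3)$ and $h=\lfloor\rho/(3(2N+1))\rfloor$, so that $1/(h+1)<\varphi(\rho)$. By Lemma~\ref{lem:slice}, it is enough to show that every $(h,\rho)$-slab $P$ lies within distance $\rho/3$ of some vertex.

Take a spanning tree $S$ of $P$ as in Lemma~\ref{lem:slabs}\,\ref{slab:clean}, so that every path in $S$ is clean. As $4hN\leq2\rho/3$, we have $\nu(2\rho+4hN)\leq N$. Applying Lemma~\ref{lem:slabs}\,\ref{slab:count} with $t=N+1$ shows that every path in $S$ has length at most $2h(2N+1)$. A central vertex of $S$ is therefore within distance $h(2N+1)\leq\rho/3$ of every vertex of $P$.
\end{proof}

We now add up the costs of the rounds. To save a constant factor, we average over the choice of the radii.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We can assume that $G$ contains a cycle. Identifying one vertex from each component of $G$ changes none of $e(G)$, $r(G)$ and $s(G)$, so we can assume that $G$ is connected. Passing to the $2$-stretch changes neither $r(G)$ nor $s(G)e(G)$, so we can also assume that $G$ is bipartite. Let $g$ be the girth of $G$.

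Fix $u\in[0,1)$, and let $\rho_j=3^{j+u}g/2$ for each integer $j$. The graph $G$ is $\rho_J$-local for some $J\geq0$. Apply Lemma~\ref{lem:round} with $\rho=\rho_J,\rho_{J-1},\dots,\rho_0$ in turn. This gives a $\rho_{-1}$-local subgraph, which is a forest by Lemma~\ref{lem:forest}. At least $r(G)$ edges must have been deleted, and so
\[
\frac{r(G)}{e(G)}\leq\sum_{j\geq0}\varphi(3^{j+u}g/2).
\]
Integrating over $u\in[0,1)$, we get
\[
\frac{r(G)}{e(G)}\leq\frac1{\log3}\int_{g/2}^\infty\varphi(\rho)\,\frac{\mathrm{d}\rho}{\rho}
=\frac3{\log3}\Bigg(\int_{g/2}^\infty\frac{\mathrm{d}\rho}{\rho^2}+2\sum_{\ell\in\cC(G)}\int_{\max\{g/2,\,3\ell/8\}}^\infty\frac{\mathrm{d}\rho}{\rho^2}\Bigg).
\]
The first integral on the right is $2/g$, as is the integral for $\ell=g$. For every other $\ell\in\cC(G)$, the integral is at most $8/(3\ell)$. Hence,
\[
\frac{r(G)}{e(G)}\leq\frac3{\log3}\Bigg(\frac6g+\sum_{\ell\in\cC(G)\setminus\{g\}}\frac{16}{3\ell}\Bigg)\leq\frac{18}{\log3}\,s(G)\leq17s(G).\qedhere
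\]
\end{proof}

\section{Graphs of large girth}\label{sec:girth}

For Theorem~\ref{thm:girth}, we replace Lemma~\ref{lem:round} with the following lemma, in which the cost of a round depends only on $s/\rho$.

\begin{lemma}\label{lem:halve}
Let $\rho\geq\max\{g/2,40\}$ and let $H\subseteq G$ be $\rho$-local. Then, $H$ contains a $(\rho/2)$-local subgraph $H'$ with
\[
e(H')\geq\exp\Big(-104\sqrt{s/\rho}-32s/\rho\Big)\,e(H).
\]
\end{lemma}

Its proof has two parts. We first divide a slab with no long clean path into few levels, and then use these levels to break it into pieces of small radius.

\begin{definition}
A \emph{$b$-levelling} of a subgraph $P\subseteq G$ is a partition $V(P)=X_1\cup\dots\cup X_m$ with the following property. For each $1\leq i\leq m$ and each component $K$ of $P[X_i\cup\dots\cup X_m]$, there is a vertex $z_K$ such that $\dist_G(z_K,x)\leq b$ for every $x\in V(K)\cap X_i$. The sets $X_i$ are its \emph{levels}.
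\end{definition}

\begin{lemma}\label{lem:levels}
Let $h\geq1$, and let $P$ be an $(h,\rho)$-slab in which every clean path has length at most $\Lambda$. Then, $P$ has a $3h$-levelling with at most $\Lambda/h+1$ levels.
\end{lemma}

\begin{lemma}\label{lem:carve}
Let $\beta>0$, and let $P\subseteq G$ have a $b$-levelling with $m$ levels. Then, there is a random labelling of $V(P)$ with the following properties.
\begin{enumerate}[label=\textbf{\textup{\roman*)}}]
\item\label{carve:prob} For each edge of $P$, its endpoints have the same label with probability at least $\exp(-2\beta)$.
\item\label{carve:radius} Each connected subgraph of $P$ on which the label is constant lies within distance $b+1+\log(2m)/\beta$, in $G$, of some vertex.
\end{enumerate}
\end{lemma}

We first deduce Lemma~\ref{lem:halve}, and then prove the two lemmas in Sections~\ref{sec:levels} and~\ref{sec:carve}.

\begin{proof}[Proof of Lemma~\ref{lem:halve} from Lemmas~\ref{lem:levels} and~\ref{lem:carve}]
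Let $u=\sqrt{s\rho}$. As $s\geq1/g$ and $\rho\geq g/2$, we have $u\geq1/\sqrt2$. Set
\[
h=\Big\lceil\frac{\rho}{40u}\Big\rceil\qquad\text{and}\qquad\beta=\frac{32u+16s}{\rho}.
\]
Since $\rho\geq40$, we have $1\leq h\leq(\sqrt2+1)\rho/40\leq\rho/16$. By Lemma~\ref{lem:slice}, there is a spanning subgraph $H_1\subseteq H$, each of whose components lies in an $(h,\rho)$-slab, such that
\[
e(H_1)\geq\frac h{h+1}\,e(H)\geq\exp(-1/h)\,e(H)\geq\exp(-40u/\rho)\,e(H).
\]

Let $X$ be a component of $H_1$, and let $P$ be an $(h,\rho)$-slab containing it. By Lemma~\ref{lem:slabs}\,\ref{slab:length} and Lemma~\ref{lem:levels}, $P$ has a $3h$-levelling with $m$ levels, where
\[
m\leq\frac{2\rho}{h}\exp(4hs)+1\leq80u\exp(4hs)+1\leq82u\exp(4hs).
\]
Now, $4hs\leq\rho s/(10u)+4s=u/10+4s$, and $\log(164u)\leq\log164-1+u\leq7u$. Therefore, $\log(2m)\leq8u+4s=\beta\rho/4$. Apply Lemma~\ref{lem:carve} to $P$, and keep those edges of $X$ whose endpoints have the same label. For some outcome, we keep at least $\exp(-2\beta)e(X)$ edges. Each resulting component lies within distance
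\[
3h+1+\frac{\log(2m)}\beta\leq\frac{3\rho}{16}+\frac\rho{40}+\frac\rho4\leq\frac\rho2
\]
of some vertex. Doing this for every $X$ gives a $(\rho/2)$-local subgraph $H'$ with $e(H')\geq\exp(-40u/\rho-2\beta)e(H)$. As $u/\rho=\sqrt{s/\rho}$, this is the required bound.
\end{proof}

\subsection{Dividing a slab into levels: Proof of Lemma~\ref{lem:levels}}\label{sec:levels}

\begin{proof}
Let $T$ be the search tree at the root of $P$, and let $F$ be the spanning forest of $P$ with edge set $E(T)\cap E(P)$. Call the components of $F$ \emph{twigs}. A path in a twig descends and then climbs, so each twig has diameter at most $2h$.

We construct the levels one at a time, each as a union of twigs. At the start of step $i$, each component $K$ of $P-(X_1\cup\dots\cup X_{i-1})$ will have an \emph{entry vertex} $z_K\in V(K)$. For $i=1$, the only component is $P$, and we choose $z_P$ arbitrarily. Note that each such $K$ is a union of twigs. Let $Y_K$ be the set of vertices in those twigs which contain a vertex at distance at most $h$ from $z_K$ in $K$, and let $X_i$ be the union of the sets $Y_K$. Each $P[Y_K]$ is connected, and all of its vertices are within distance $3h$ of $z_K$. For each component $K'$ of $K-Y_K$, choose an \emph{entry edge} from $Y_K$ to $K'$, and let $z_{K'}$ be its endpoint in $K'$. When no vertices remain, we have a $3h$-levelling $X_1,\dots,X_m$ with $X_m\neq\emptyset$.

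To bound $m$, take a spanning tree of each $P[Y_K]$ which contains all the edges of $F$ inside $Y_K$. These trees and the entry edges form a spanning tree $S$ of $P$ which contains $F$. Let $P=K_1\supset K_2\supset\dots\supset K_m$ be nested components from steps $1,\dots,m$. The path in $S$ from $z_{K_1}$ to $z_{K_m}$ visits $z_{K_1},\dots,z_{K_m}$ in order. Its section from $z_{K_i}$ to $z_{K_{i+1}}$ lies in $K_i$, and has length greater than $h$ because $z_{K_{i+1}}\notin Y_{K_i}$. By Lemma~\ref{lem:slabs}\,\ref{slab:clean} this path is clean, so $(m-1)h\leq\Lambda$.
\end{proof}

\subsection{Growing balls around the levels: Proof of Lemma~\ref{lem:carve}}\label{sec:carve}

\begin{proof}
Let $X_1,\dots,X_m$ be the levels, and let $P_i=P[X_i\cup\dots\cup X_m]$. For each $x\in V(P)$, let $d_i(x)$ be the distance from $x$ to $X_i$ in $P_i$, where $d_i(x)=\infty$ if $x\notin V(P_i)$ or there is no such path. Let $R_1,\dots,R_m$ be independent exponential random variables with rate $\beta$, and label each vertex $x$ with the least $i$ for which $d_i(x)\leq R_i$. A vertex of $X_j$ receives a label which is at most $j$. Thus, every vertex is labelled, and every vertex with label at least $i$ lies in $P_i$.

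Let $xy\in E(P)$, and condition on the smaller of the labels of $x$ and $y$ being $i$. Then, both vertices lie in $P_i$, so that $|d_i(x)-d_i(y)|\leq1$. The only information we have about $R_i$ is that $R_i\geq\min\{d_i(x),d_i(y)\}$. As the exponential distribution is memoryless, both vertices have label $i$ with probability at least $\exp(-\beta)$. Writing $q=\exp(-\beta)$, the labels of $x$ and $y$ therefore differ with probability at most $1-q$.

Let $\Delta=1+\log(2m)/\beta$, and let $E$ be the event that $R_i\leq\Delta$ for every $i$. Then, $E$ fails with probability at most $m\exp(-\beta\Delta)=q/2$. We use the labelling conditioned on $E$. Under this conditioning, the labels at the ends of an edge differ with probability at most
\[
\frac{1-q}{1-q/2}\leq(1-q)(1+q)=1-\exp(-2\beta),
\]
so~\ref{carve:prob} holds. A connected subgraph on which every label is $i$ lies in a single component $K$ of $P_i$. Each of its vertices is within distance $\Delta$ of $V(K)\cap X_i$, and hence within distance $b+\Delta$ of $z_K$. Thus,~\ref{carve:radius} holds.
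\end{proof}

\subsection{Proof of Theorem~\ref{thm:girth}}

\begin{proof}
We first show that, if $G$ is connected and bipartite with girth exactly $g$, and $s=s(G)$, then
\begin{equation}\label{eq:bipartite}
\log\frac{e(G)}{|G|}\leq8000\max\big\{\sqrt{s/g},\,s/g\big\}.
\end{equation}
Let $\rho_j=2^j\max\{g/2,40\}$ for each integer $j$, and take $J\geq0$ such that $G$ is $\rho_J$-local. Applying Lemma~\ref{lem:halve} with $\rho=\rho_J,\dots,\rho_0$ in turn gives a $\rho_{-1}$-local subgraph $H$ with
\begin{equation}\label{eq:loss}
\log\frac{e(G)}{e(H)}\leq\sum_{j\geq0}\Big(104\sqrt{s/\rho_j}+32s/\rho_j\Big)\leq503\sqrt{s/g}+128s/g.
\end{equation}
If $g>40$, then $\rho_{-1}<g/2$, so $e(H)<|G|$ by Lemma~\ref{lem:forest}, and~\eqref{eq:bipartite} follows.

Suppose, then, that $g\leq40$, so that $H$ is $20$-local. By Lemma~\ref{lem:slice}, there is a spanning subgraph $H'\subseteq H$ with $e(H')\geq e(H)/2$ whose components lie in $(1,20)$-slabs. By Lemma~\ref{lem:slabs}\,\ref{slab:clean} and~\ref{slab:length}, every path in $H'$ has length at most $40\exp(4s)$. Considering an endpoint of a longest path, every subgraph of $H'$ has a vertex of degree at most $40\exp(4s)$, and so $e(H')\leq40\exp(4s)|G|$. As $s\geq1/g\geq1/40$, this gives
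\[
\log\frac{e(H)}{|G|}\leq\log80+4s\leq180s\leq7200s/g.
\]
Adding this to~\eqref{eq:loss} proves~\eqref{eq:bipartite} in this case too.

Now let $G$ be any graph with girth at least $g$ and $e(G)\geq\alpha|G|$. If $\alpha\geq4$, let $G'$ be a spanning bipartite subgraph of $G$ with at least half of its edges, so that $e(G')/|G'|\geq\alpha/2\geq\alpha^{1/3}$. If $\alpha<4$, let $G'$ be the $2$-stretch of $G$, so that $e(G')/|G'|\geq2\alpha/(1+\alpha)\geq\alpha^{1/3}$. For the last inequality, note that $\log(2\alpha/(1+\alpha))$ is a concave function of $\log\alpha$, and that the inequality holds at $\alpha=1$ and $\alpha=4$. In either case, some component $G''$ of $G'$ has $e(G'')/|G''|\geq\alpha^{1/3}$. It is bipartite, contains a cycle, has girth at least $g$, and satisfies $s(G'')\leq s(G)$. Applying~\eqref{eq:bipartite} to $G''$, we get
\[
\frac{s(G)}g\geq\min\bigg\{\frac{\log\alpha}{24000},\Big(\frac{\log\alpha}{24000}\Big)^2\bigg\}\geq10^{-9}\min\{\log\alpha,\log^2\alpha\}.\qedhere
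\]
\end{proof}

\section{Constructions}\label{sec:constructions}

It remains to give the matching upper bounds, and to deduce the two corollaries.

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{proof}
Let $\gamma$ be the infimum of $s(G)e(G)/r(G)$ over all graphs $G$ which contain a cycle. By Theorem~\ref{thm:main}, $\gamma\geq1/17$. If $e(G)\geq(1+\eps)|G|$, then $r(G)>e(G)-|G|\geq\eps e(G)/(1+\eps)$. Hence,
\begin{equation}\label{eq:gamma}
f(1+\eps)\geq\frac{\gamma\eps}{1+\eps}\geq\frac{\eps}{17(1+\eps)}.
\end{equation}

For the upper bound, let $k=\lceil1/\eps\rceil$, so that $k\geq2$ and $k/(k-1)>1+\eps$. The theta graph with $m$ paths of length $k$ has $km$ edges and $(k-1)m+2$ vertices. Taking $m$ large gives $f(1+\eps)\leq1/(2k)\leq\eps/2$. With~\eqref{eq:gamma}, this also shows that $\gamma\leq1/2$.

Finally, fix a connected graph $G$ which contains a cycle, and write $r=r(G)$. For small $\eps$, let $t$ be the largest integer smaller than $(1+\eps)r/(\eps e(G))$. The $t$-stretch of $G$ has $te(G)$ edges and $te(G)-r+1$ vertices. Take $m$ copies of it, and identify one vertex from each copy. As $m\to\infty$, the ratio of edges to vertices in the resulting graph tends to $te(G)/(te(G)-r)>1+\eps$, while its harmonic sum is $s(G)/t$. Therefore,
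\[
\limsup_{\eps\to0}\frac{f(1+\eps)}\eps\leq\frac{s(G)e(G)}{r(G)}.
\]
As in the proof of Theorem~\ref{thm:main}, restricting to connected graphs does not change the infimum defining $\gamma$. The upper limit is thus at most $\gamma$, which with~\eqref{eq:gamma} completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:girth}}

We need small graphs of large girth, for which the following standard variant of the theorem of Erd\H{o}s and Sachs~\cite{ES63} is enough.

\begin{lemma}\label{lem:highgirth}
For all integers $D,g\geq3$, there is a graph $H$ with girth at least $g$ such that $e(H)\geq D|H|/3$ and $s(H)\leq g\log D$.
\end{lemma}
\begin{proof}
Let $n=D^g$, and let $H$ be an edge-maximal $n$-vertex graph with maximum degree at most $D$ and no cycle shorter than $g$. Any two vertices with degree less than $D$ are at distance at most $g-2$, as otherwise we could join them. There are therefore at most $1+D+\dots+D^{g-2}\leq n/3$ such vertices, so $e(H)\geq Dn/3$. Furthermore, $s(H)\leq\sum_{\ell=3}^n1/\ell\leq\log n=g\log D$.
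\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Suppose first that $\alpha\geq2$. Theorem~\ref{thm:girth} gives $f(\alpha,g)=\Omega(g\log\alpha)$, while Lemma~\ref{lem:highgirth} with $D=\lceil3\alpha\rceil\leq\alpha^3$ gives $f(\alpha,g)\leq3g\log\alpha$.

Suppose, then, that $0<\eps\leq1$. We have $f(\alpha,g)=\Omega(\eps)$ by~\eqref{eq:gamma}, and $f(\alpha,g)=\Omega(\eps^2g)$ by Theorem~\ref{thm:girth}. For the upper bound, let $t=\lfloor(1+1/\eps)/2\rfloor$, so that $t\geq1$, $t\geq1/(4\eps)$ and $2t-1\leq1/\eps$. Apply Lemma~\ref{lem:highgirth} with $D=6$ and with $\lceil g/t\rceil+2$ in place of $g$, and let $G$ be the $t$-stretch of the resulting graph $H$. Then, $G$ has girth at least $g$ and, as $|H|\leq e(H)/2$,
\[
\frac{e(G)}{|G|}=\frac{te(H)}{|H|+(t-1)e(H)}\geq1+\frac1{2t-1}\geq1+\eps.
\]
Moreover, $s(G)=s(H)/t\leq(g/t+3)(\log6)/t=O(\eps+\eps^2g)$, as required.

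The final assertion is the case $g=3$, since $\log\alpha=\Theta(\eps)$ when $\alpha\leq2$.
\end{proof}

\end{document}
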